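# All relations among affine transforms of the Saalschützian ${}_4F_3(1)$ and very-well-poised ${}_9F_8(1)$ functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishev showed that a combination $L$ of two Saalschützian ${}_4F_3(1)$ series is invariant under $W(D_5)$ and satisfies 220 three-term relations governed by $W(D_6)$. We determine all algebraic and differential-algebraic relations among the functions $L\circ\varphi$, where $\varphi$ runs over all complex affine automorphisms of the parameter space. The coefficients may be gamma functions, periodic functions, or arbitrary meromorphic functions of fewer variables. Every relation follows from Mishev's relations, the contiguous relations, and one quadratic relation. In particular, $W(D_5)$ is the full symmetry group of $L$, even up to such coefficients. We prove the corresponding results for the ${}_9F_8(1)$ function attached to $W(E_6)\subset W(E_7)$.

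## 1. Introduction

### 1.1 The two functions and their known relations

**Case $L$.** Let $V$ be the hyperplane $e+f+g-a-b-c-d=1$ in $\mathbb C^7$. Write $\prod_\alpha$ for a product over $\alpha=a,b,c,d$. Put
$$\Phi(t)=\frac{\prod_\alpha\Gamma(\alpha+t)}{\Gamma(1+t)\Gamma(e+t)\Gamma(f+t)\Gamma(g+t)},\qquad S_j=\sum_{m\ge0}\Phi(t_j+m),$$
where $(t_0,t_1,t_2,t_3)=(0,1-e,1-f,1-g)$. Mishev's function, which is also a normalized very-well-poised ${}_7F_6(1)$, is
$$L=(S_0-S_1)/N,\qquad N=\sin\pi e\,\prod_\alpha\Gamma(\alpha)\Gamma(1+\alpha-e).$$
Let $W_0$ be generated by the permutations of $a,b,c,d$, the swap of $f$ and $g$, and
$$X:(a,b,c,d,e,f,g)\mapsto(a,b,g-c,g-d,1+a+b-f,1+a+b-e,g).$$
Let $s$ swap $e$ and $f$, and put $W=\langle W_0,s\rangle$.

Building on Bailey and Whipple [Wh], Mishev [Mi] proved that $W_0\cong W(D_5)$, that $W\cong W(D_6)$, and that $L$ is $W_0$-invariant. He also proved that any three of the twelve functions $L\circ w$, $w\in W$, are linearly related. His basic three-term relation [Mi, Prop. 7.1] is the cyclic sum over $e,f,g$
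$$\sum_{\rm cyc}\frac{\sin\pi(f-g)}{\prod_\alpha\Gamma(e-\alpha)}\,L(a,b,c,d;e;f,g)=0.\tag{1}$$
Green, Mishev and Stade [GMS1] showed that the companion functions $K$ lie in the same two-dimensional span.

**Case $M$.** Let $V=\{x\in\mathbb C^8:x_0+\dots+x_7=2\}$. Put
$$\Phi_x(z)=z\prod_{j=0}^7\frac{\Gamma(x_j+z)}{\Gamma(1-x_j+z)},\qquad S_j=\sum_{m\ge0}\Phi_x(x_j+m),$$
$$M=(S_0-S_1)/N,\qquad N=\frac{\sin\pi(x_1-x_0)}{\pi}\,\Gamma(x_0+x_1)\prod_{j=2}^7\Gamma(x_0+x_j)\Gamma(x_1+x_j).$$
This is the combination of two very-well-poised ${}_9F_8(1)$ series in [GMS2, §2], with $a=2x_0$ and $(b,h,g,f,e,d,c)=(x_0+x_1,\dots,x_0+x_7)$. The function $L$ is a limit of it.

Put $\vartheta=\frac12(1-x_0-x_5-x_6-x_7)$. Let $X$ add $\vartheta$ to $x_0,x_5,x_6,x_7$ and subtract it from the other coordinates. Let $W_0$ be generated by $X$ and the permutations of $x_2,\dots,x_7$. Let $W$ be generated by $X$ and all coordinate permutations, and let $s$ swap $x_1$ and $x_2$.

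Then $W_0\cong W(E_6)$, $W\cong W(E_7)$, the function $M$ is $W_0$-invariant, and any three of the 56 functions $M\circ w$ are linearly related. See [GMS2, §3] and the work of Lievens–Van der Jeugt and Roy cited there.

### 1.2 New results

The results above construct relations. We determine all of them.

Let $F$ be $L$ or $M$, and let $n=\dim V$. Let $\mathcal M$ and $k$ be the fields of meromorphic and rational functions on $V$. A *lattice* is the $\mathbb Z$-span of a $\mathbb C$-basis of the translation space of $V$.

**Definition.** The coefficient field $\mathcal F\subset\mathcal M$ is generated by

1. all meromorphic functions of at most $n-1$ affine forms, and
2. all meromorphic functions that are periodic under some lattice.

The forms and the lattice may vary from one generator to another. Thus $\mathcal F$ contains $k$, the functions $\Gamma(\ell)$ and $\exp(\ell)$ for nonconstant complex affine forms $\ell$, and every ${}_3F_2(1)$ with affine parameters. It is stable under differentiation and under the group $\operatorname{Aff}(V)$ of affine automorphisms of $V$.

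Define a lattice $\Lambda$ and vectors $\delta,\delta'\in\Lambda$ as follows.

* In case $L$, $\Lambda$ consists of the integer vectors parallel to $V$. The vector $\delta$ raises $a$ and $g$ by 1, and $\delta'$ raises $b$ and $g$ by 1.
* In case $M$, $\Lambda$ consists of the vectors in $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with sum zero. We take $\delta=\mathbf e_6-\mathbf e_7$ and $\delta'=\mathbf e_5-\mathbf e_7$.

Put $\widetilde W=\Lambda\rtimes W$, $F'=F\circ s$ and $F^+(x)=F(x+\delta)$. Put also
$$\mathbf u=(U,U')=(S_0-S_1,\ S_0-S_2)=(NF,\ (N\circ s)F'),$$
$$Y(x)=\begin{pmatrix}\mathbf u(x)\\ \mathbf u(x+\delta)\end{pmatrix},\qquad D=\det Y.$$

**Theorem 1.** *Let $\varphi_1,\dots,\varphi_r\in\operatorname{Aff}(V)$ lie in distinct cosets $\widetilde W\varphi_j$. Then the functions*
$$F\circ\varphi_j,\qquad F'\circ\varphi_j,\qquad F^+\circ\varphi_j\qquad(1\le j\le r),$$
*together with all their partial derivatives in affine coordinates on $V$, are algebraically independent over $\mathcal F$.*

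**Theorem 2 (all relations).** *We have $D\in\mathcal F^\times$. Let $\varphi$ run through representatives of $\widetilde W\backslash\operatorname{Aff}(V)$. The two-term, three-term and contiguous relations express each $F\circ\psi$, $\psi\in\widetilde W\varphi$, as a unique $\mathcal F$-linear combination of the entries of $Y\circ\varphi$. Sending $T_{pq}$ to $Y_{pq}\circ\varphi$ gives an isomorphism*
$$\bigotimes_\varphi\frac{\mathcal F[T_{11},T_{12},T_{21},T_{22}]}{(\det T-D\circ\varphi)}\ \cong\ \mathcal F[\,F\circ\psi:\psi\in\operatorname{Aff}(V)\,].$$
*The ideal of differential-algebraic relations is generated by these linear and quadratic relations and their derivatives.*

For $L$ the quadratic relation is
$$(1+a-f)L(x)L'(x+\delta)-(1+a-e)L'(x)L(x+\delta)=\frac{(g-a)\sin\pi(e-f)}{\pi^3a\prod_\alpha\Gamma(\alpha)\Gamma(1+g-\alpha)}.\tag{2}$$

For $i=W_0w\in W_0\backslash W$ write $F_i=F\circ w$. The transforms of $F$ under $\widetilde W$ are the functions $F_i(x+\lambda)$ with $\lambda\in\Lambda$.

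**Theorem 3 (linear relations).** *Dependence below means linear dependence over $\mathcal F$.*

1. *For $\varphi\in\operatorname{Aff}(V)$, the ratio $(F\circ\varphi)/F$ is algebraic over $\mathcal F$ if and only if $\varphi\in W_0$.*
2. *In a minimal dependent set of functions $F\circ\psi$, all the $\psi$ lie in one coset $\widetilde W\varphi$.*
3. *Three functions $F_i(x+\lambda)$ with distinct labels $(i,\lambda)$ are dependent if and only if they all have the same $i$ or all have the same $\lambda$. Any five are dependent.*
4. *Four functions $L_i(x+\lambda)$ with distinct labels are dependent if and only if there are $i_0,\lambda_0$ such that each label has $i=i_0$ or $\lambda=\lambda_0$.*

In particular, $F\circ\varphi\in\mathcal FF+\mathcal FF'$ exactly when $\varphi\in W$. So neither of Mishev's groups can be enlarged.

These theorems concern identities on all of $V$. They do not classify identities on special subvarieties, such as those found for ${}_3F_2(1)$ in [KR].

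### 1.3 Relation to earlier work

Contiguous relations and Casoratian evaluations of the kind (2) are classical in nature; see [ILVW] and, at the elliptic level, [RS]. We prove the versions we need. What is new is the independence and completeness in Theorems 1–3.

The closest independence results I know are these.

* Wimp [Wi] proved that ${}_3F_2(1)$ cannot be represented by gamma functions.
* Ebisu and Iwasaki [EI] proved that two distinct integer shifts of ${}_3F_2(1)$ are linearly independent over rational and periodic functions.
* In one variable there are general theorems on differential transcendence [HS, ADH, ADR], and on algebraic independence for two independent difference operators [ADHW].

These do not determine the relations among the affine transforms of $L$ or $M$. For example, the criterion of [ADR] draws its transcendence from the determinant, which here lies in the coefficient field.

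Section 4 uses standard ideas of difference Galois theory: the torsor argument [vdPS, HS], the Goursat–Kolchin–Ribet argument, and a finite-jet form of Cassidy's description of Zariski-dense differential subgroups [Ca]. The invariant $\nu$ of Section 3 is in the spirit of van Hoeij's local invariants [vH].

## 2. Three properties of $\mathbf u$

### 2.1 Coordinates

In case $L$ we use Whipple's coordinates, as in [GMS2, §4]:
$$e=1+y_1+y_2,\qquad f=1+y_0+y_1,\qquad g=1+y_0+y_2,$$
and $a,b,c,d$ are the four numbers $\frac12(1+y_0+y_1+y_2\pm y_3\pm y_4\pm y_5)$ with an even number of minus signs. Then $W$ is the standard $W(D_6)$, and $W_0$ is the stabilizer of $y_0$. Let $\Omega$ be the set of 32 vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs.

In case $M$ put $y_j=x_j-\frac14$. Then $W$ is the standard $W(E_7)$. Let $\Omega$ be its set of 56 minuscule weights.

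For $\omega\in\Omega$ put $\ell_\omega=\frac12+\langle\omega,y\rangle$. In case $L$ these forms are $1+\alpha-q$ and $q-\alpha$, with $q\in\{1,e,f,g\}$. In case $M$ they are $x_i+x_j$ and $1-x_i-x_j$, with $i<j$. In both cases
$$\Lambda=\{\lambda:\langle\omega,\lambda\rangle\in\mathbb Z\text{ for all }\omega\in\Omega\},$$
and $W$ contains $\iota:y\mapsto-y$. Affine maps act on translation vectors through their linear parts.

Call $\gamma\in\mathcal F^\times$ a *multiplier* if $\gamma(x+\lambda)/\gamma(x)\in k$ for all $\lambda\in\Lambda$. The multipliers form a $W$-stable group containing $N$.

**Proposition 4.** *In both cases the following hold.*

**(P1)** *For $w\in W$ we have $\mathbf u(wx)=\gamma_w(x)\mathbf u(x)C_w(x)$, where $\gamma_w$ is a multiplier and $C_w\in GL_2(\mathcal M)$ is $\Lambda$-periodic.*

**(P2)** *The vectors $\mathbf u(x)$, $\mathbf u(x+\delta)$, $\mathbf u(x+\delta')$ are linearly dependent over $k$.*

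**(P3)** *We have $D=\rho\,p\prod\Gamma(\ell_\omega)^{\pm1}$, with one $\omega$ from each pair $\pm\omega$. Here $\rho\in k^\times$, and $p\neq0$ is periodic under $\Lambda$ in case $L$ and under $\Lambda\cap\mathbb Z^8$ in case $M$. In particular $D\in\mathcal F^\times$.*

It suffices to check (P1) on generators of $W$. In both cases $X$ commutes with $s$, so it fixes both $F$ and $F'$. Hence (P1) holds for $X$ provided that
$$\Xi=\frac{N(Xx)\,N(sx)}{N(sXx)\,N(x)}$$
is $\Lambda$-periodic. Identities below are proved for generic parameters and extended meromorphically.

### 2.2 Proof in case $L$

**(P1).** Permutations of $a,b,c,d$ fix $\mathbf u$, and $s$ swaps its entries. The swap of $f,g$ fixes $U$ and sends $U'$ to $S_0-S_3$. By the reflection formula, (1) reads
$$\sum_{j=1}^3c_j(S_0-S_j)=0,\qquad c_1=\frac{\sin\pi(f-g)\prod_\alpha\sin\pi(e-\alpha)}{\sin\pi e},$$
with $c_2,c_3$ obtained cyclically. These coefficients are nonzero and $\Lambda$-periodic. Finally, the reflection formula gives
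$$\Xi=\frac{\sin\pi(a+b-f)\,\sin\pi f\,\sin\pi(e-a)\,\sin\pi(e-b)}{\sin\pi(a+b-e)\,\sin\pi e\,\sin\pi(f-a)\,\sin\pi(f-b)},$$
which is $\Lambda$-periodic.

**(P2).** The shifts $0,\delta,\delta'$ multiply $\Phi(t)$ by $1$, $\frac{t+a}{t+g}$, $\frac{t+b}{t+g}$. These are linearly dependent over $k$.

**(P3).** We prove that $D$ equals
$$D_0=\frac{(g-a)\sin\pi e\,\sin\pi f\,\sin\pi(e-f)}{\pi^3}\prod_\alpha\frac{\Gamma(\alpha)\Gamma(1+\alpha-e)\Gamma(1+\alpha-f)}{\Gamma(1+g-\alpha)}.$$
This gives both (P3) and (2).

*Step 1: periodicity.* Let $G(t)=\Phi(t)\,t(t+e-1)(t+f-1)/(t+a-1)$. Then $G(t+1)=\Phi(t)(t+b)(t+c)(t+d)/(t+g)$. On $V$, partial fractions give
$$(g-a)\frac{G(t+1)-G(t)}{\Phi(t)}=\kappa+\kappa_+\frac{t+a}{t+g}+\kappa_-\frac{t+g-1}{t+a-1},$$
where $\kappa\in k$, $\kappa_+=(g-b)(g-c)(g-d)$ and $\kappa_-=(a-1)(a-e)(a-f)$.

The function $G$ vanishes at $t_0,t_1,t_2$ and tends to 1 as $\operatorname{Re}t\to+\infty$. Summing over $t_j+\mathbb Z_{\ge0}$ and taking differences gives
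$$\kappa\,\mathbf u(x)+\kappa_+\mathbf u(x+\delta)+\kappa_-\mathbf u(x-\delta)=0.$$
Hence $\kappa_+D(x)=\kappa_-D(x-\delta)$. The function $D_0$ satisfies the same equation, so $D/D_0$ has period $\delta$.

*Step 2: constancy along $\delta$.* Take real parameters with $a,b,c,d>1$ and $0<e<f<1$, so that $g>a$. By [Mi, Prop. 3.1],
$$U=\frac{\sin\pi e}{2\pi^2i}\int_{\operatorname{Re}t=-1/2}\frac{\prod_\alpha\Gamma(\alpha+t)\;\Gamma(1-e-t)\Gamma(-t)}{\Gamma(f+t)\Gamma(g+t)}\,dt,$$
and similarly for $U'$. Thus
$$D=(g-a)\iint\frac{\Gamma(a+t)\Gamma(a+t')}{\Gamma(1+g+t)\Gamma(1+g+t')}\,(t'-t)\,h_1(t)h_2(t')\,dt\,dt',$$
where $h_1,h_2$ decay exponentially and do not involve $a$ or $g$.

By the beta integral, $|\Gamma(a+\tau+t)/\Gamma(1+g+\tau+t)|$ is largest on the contour at $t=-\frac12$, for $\tau\ge0$. Dominated convergence now shows that $\tau^{2(g-a+1)}D(x+\tau\delta)$ has a finite limit as real $\tau\to+\infty$. By Stirling's formula the same expression for $D_0$ has a finite nonzero limit.

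A periodic function with a limit is constant. By analytic continuation, $D/D_0$ is constant in the direction $\delta$.

*Step 3: the value at $a=0$.* Along $a=0$ the only singular term is the first term of $S_0(x)$. Therefore
$$\frac{D}{\Gamma(a)}\bigg|_{a=0}=\frac{\Gamma(b)\Gamma(c)\Gamma(d)}{\Gamma(e)\Gamma(f)\Gamma(g)}\,(S_1-S_2)(x+\delta).$$
At $x+\delta$ the factor $\Gamma(1+t)$ cancels from $\Phi$. Barnes' second lemma [Mi, (5.6)], in series form, gives
$$(S_1-S_2)(x+\delta)=\frac{\sin\pi(e-f)}\pi\prod_{\beta=b,c,d}\frac{\Gamma(1+\beta-e)\Gamma(1+\beta-f)}{\Gamma(1+g-\beta)}.$$
So $D/D_0=1$ on $a=0$, and hence everywhere. ∎

### 2.3 Proof in case $M$

**(P1).** Permutations of $x_3,\dots,x_7$ fix $\mathbf u$. Permutations of $x_0,x_1,x_2$ act on it by constant invertible matrices. To treat the swap of $x_2,x_3$, put
$$h(z)=\frac{\prod_{i=4}^7\sin\pi(x_i+z)}{\prod_{i=0}^3\sin\pi(x_i-z)},\qquad c_j=\frac{\prod_{i=4}^7\sin\pi(x_i+x_j)}{\prod_{i\le3,\,i\ne j}\sin\pi(x_i-x_j)}\quad(0\le j\le3).$$
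The $c_j$ are nonzero and $\Lambda$-periodic. The function $h$ has period 1, has residue $-c_j/\pi$ at $x_j$, and tends to 1 at $\pm i\infty$. Hence $\sum c_j=0$.

By the reflection formula, $\Phi_xh$ is odd. When all $\operatorname{Re}x_j\in(0,1)$, its integral over the imaginary axis therefore vanishes. Since $\Phi_x=O(|z|^{-3})$ in the right half-plane, closing the contour gives $\sum c_jS_j=0$. Thus $\sum_{j=1}^3c_j(S_0-S_j)=0$, which proves (P1) for this swap.

Finally, the reflection formula gives the $\Lambda$-periodic function
$$\Xi=\frac{\sin\pi(x_1-x_0-2\vartheta)\,\sin\pi(x_2-x_0)}{\sin\pi(x_2-x_0-2\vartheta)\,\sin\pi(x_1-x_0)}\prod_{j=3,4}\frac{\sin\pi(x_1+x_j)}{\sin\pi(x_2+x_j)}.$$

**(P2).** The same series define $\mathbf u(v)$ when $\sum v_j=1$. We may sum $S_q$ over all of $v_q+\mathbb Z$, because the added terms vanish. Since $\Phi_{v+\mathbf e_j}=(z^2-v_j^2)\Phi_v$, we have
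$$\mathbf u(v+\mathbf e_i)-\mathbf u(v+\mathbf e_j)=(v_j^2-v_i^2)\,\mathbf u(v).\tag{3}$$
Taking $v=x-\mathbf e_7$ proves (P2).

**(P3).** By (3), $E(v)=\det(\mathbf u(v),\mathbf u(v+\mathbf e_j))$ is independent of $j$. Also $D(x)=(v_6^2-v_7^2)E(v)$ for $v=x-\mathbf e_7$.

Near a generic point of $v_0+v_3=v_1+v_4=0$, only the first terms of $S_0$ and $S_1$ are singular. So $E$ equals $(v_1^2-v_0^2)\Phi_v(v_0)\Phi_v(v_1)$ plus terms singular on at most one of the two hyperplanes. Hence $E\ne0$.

For $i\ne j$ and $x\in V$ put
$$R(z)=\frac{\prod_{m\ne i,j}(z+x_m)}{(z+1-x_i)(z+1-x_j)},\qquad G(z)=\frac{\Phi_x(z)}zR(-z).$$
Then $G(z+1)=\Phi_x(z)R(z)/z$, and $G\to1$ as $\operatorname{Re}z\to+\infty$. Because $\sum x_m=2$, the polynomial part of $R$ has no $z^3$ term. Partial fractions give
$$\tfrac12\big(G(z+1)-G(z)\big)=\kappa\,\Phi_x+\frac{\kappa_i\Phi_{x-\mathbf e_i}-\kappa_j\Phi_{x-\mathbf e_j}}{x_i-x_j},$$
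where $\kappa\in k$ and $\kappa_l=\prod_{m\ne i,j}(x_l+x_m-1)$.

Sum over $x_q+\mathbb Z$ for $q=0,1,2$, take differences, and take the determinant with $\mathbf u(x)$. This gives
$$\kappa_iE(x-\mathbf e_i)=\kappa_jE(x-\mathbf e_j).$$
The function $\prod_{l<m}\Gamma(v_l+v_m)$ satisfies the same equations. The quotient of $E$ by it is therefore periodic under every $\mathbf e_i-\mathbf e_j$. This proves (P3). ∎

## 3. The difference system

From now on the two cases are treated together.

**Lemma 5.** *For $\lambda\in\Lambda$ and $w\in W$ there are $A_\lambda,B_w\in GL_2(k)$ with*
$$Y(x+\lambda)=A_\lambda(x)Y(x),\qquad Y(wx)=\gamma_w(x)B_w(x)Y(x)C_w(x).\tag{4}$$

*Proof.* For $\Sigma\subset\Lambda$ let $\operatorname{rk}\Sigma$ be the dimension of the $k$-span of the vectors $\mathbf u(x+\lambda)$, $\lambda\in\Sigma$. This rank is invariant under translations of $\Sigma$. It is also invariant under $W$, because (P1) gives
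$$\mathbf u(wx+w\lambda)=\gamma_w(x+\lambda)\,\mathbf u(x+\lambda)\,C_w(x).\tag{5}$$
By (P2) and (P3), $\operatorname{rk}\{0,\delta\}=\operatorname{rk}\{0,\delta,\delta'\}=2$.

Consider the graph on $W\delta$ whose edges are the $W$-images of $\{\delta,\delta'\}$. In case $L$ its vertices are the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an odd number of minus signs, joined when they differ in two places. In case $M$ they are the roots of $E_7$, joined when their inner product is 1. Both graphs are connected, so $\Sigma_0=\{0\}\cup W\delta$ has rank 2.

For $\beta\in W\delta$, the sets $\Sigma_0$ and $\beta+\Sigma_0$ share the rank-two pair $\{0,\beta\}$. So they have the same span. Since $W\delta$ generates $\Lambda$, we get $\operatorname{rk}\Lambda=2$. Together with (5), this proves (4). ∎

The first rows of the equations $Y(x+\lambda)=A_\lambda Y$ are the *contiguous relations*.

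Let $\mathcal H$ be the set of hyperplanes $\{\ell_\omega=m\}$ with $\omega\in\Omega$ and $m\in\mathbb Z$. For any hyperplane $P$, and any vector $\lambda$ not parallel to $P$, define
$$\nu_{P,\lambda}(h)=\sum_{m\in\mathbb Z}\operatorname{ord}_{P+m\lambda}h\qquad(h\in k^\times).$$
This is a homomorphism, and it vanishes on quotients $h(x+\lambda)/h(x)$. For $\lambda\in\Lambda$ we claim that
$$\nu_{P,\lambda}(\det A_\lambda)=\begin{cases}\pm1,&P\in\mathcal H,\\0,&P\notin\mathcal H.\end{cases}\tag{6}$$
Indeed, $\det A_\lambda=D(x+\lambda)/D(x)$, and we apply (P3). The quotient $p(x+\lambda)/p(x)$ is rational and periodic, hence constant. For $q=\langle\omega,\lambda\rangle\ne0$, the divisor of $\Gamma(\ell_\omega+q)/\Gamma(\ell_\omega)$ consists, up to sign, of one hyperplane $\{\ell_\omega=m\}$ from each residue class of $m$ modulo $q$. Different pairs $\pm\omega$ give non-parallel hyperplanes. This proves (6).

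**Lemma 6.** *The stabilizer of $\mathcal H$ in $\operatorname{Aff}(V)$ is $\widetilde W$.*

*Proof.* Clearly $\widetilde W$ preserves $\mathcal H$. If $\varphi$ preserves $\mathcal H$, it permutes the parallel classes. So each $\ell_\omega\circ\varphi$ is some $\ell_{\omega'}$ plus an integer.

The linear part of $\varphi$ thus preserves $\sum_\omega\langle\omega,y\rangle^2$, which is a nonzero multiple of $\langle y,y\rangle$. It is therefore orthogonal and permutes $\Omega$. It also permutes the differences $\omega-\omega'$ of squared length 2, which are the roots.

Every automorphism of the root system $E_7$ lies in $W(E_7)$. The automorphisms of $D_6$ are the signed permutations, and those preserving $\Omega$ form $W(D_6)$. After composing with an element of $W$, the map $\varphi$ is therefore a translation. Its vector pairs integrally with $\Omega$, so it lies in $\Lambda$. ∎

The next lemma derives irreducibility from the Coxeter symmetry.

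**Lemma 7.** *No $\theta\in\mathbb P^1(k)$ satisfies $\theta(x+\lambda)=A_\lambda(x)\theta(x)$ for all $\lambda$ in a finite-index subgroup of $\Lambda$.*

*Proof.* Let $\Theta$ be the set of all such $\theta$. A change of basis $Y\mapsto BY$ with $B\in GL_2(k)$ preserves (6) and the form of (4).

If $|\Theta|\ge3$, change basis so that $0,1,\infty\in\Theta$. Then $A_\lambda$ is scalar on a finite-index subgroup, so its determinant is a square. This contradicts (6). Hence $|\Theta|\le2$.

Define birational maps of $V\times\mathbb P^1$ by
$$\mathsf a_\lambda(x,\xi)=(x+\lambda,A_\lambda(x)\xi),\qquad \mathsf b_w(x,\xi)=(wx,B_w(x)\xi).$$
By (4), $\mathsf a_\lambda\mathsf a_\mu=\mathsf a_{\lambda+\mu}$ and $\mathsf b_w\mathsf a_\lambda\mathsf b_w^{-1}=\mathsf a_{w\lambda}$. The group they generate permutes $\Theta$. Since $|\Theta|\le2$, its commutator subgroup fixes $\Theta$ pointwise.

Choose a form $\ell=\ell_\omega$, a root $\lambda$ and an element $w\in W$ with
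$$\langle\omega,\lambda\rangle=1,\qquad w\lambda=-\lambda,\qquad \ell\circ w=1-\ell,\qquad\det w=1.$$
In case $L$ take $\ell=a$ and $w=\iota$, and let $\lambda$ raise $a$ and lower $b$ by 1. In case $M$ take $\ell=x_0+x_1$ and $\lambda=\mathbf e_0-\mathbf e_2$, and let $w$ be $\iota$ composed with the swap of $x_3,x_4$.

If $\mu$ is a root with $\langle\mu,\lambda\rangle=-1$, the reflection in $\lambda$ sends $\mu$ to $\mu+\lambda$. Hence $\mathsf a_\lambda$ is a commutator. All reflections in $W$ are conjugate, so $[W,W]=\ker\det$. Hence some product of commutators has the form $\mathsf b(x,\xi)=(wx,B(x)\xi)$ and satisfies $\mathsf a_\lambda\mathsf b\,\mathsf a_\lambda=\mathsf b$.

Suppose $\Theta\neq\emptyset$. After a change of basis, $A_\lambda$ and $B$ are upper triangular. Let $\chi$ and $\beta$ be the respective ratios of their diagonal entries. The last relation gives
$$\chi(wx-\lambda)\,\beta(x+\lambda)\,\chi(x)=\beta(x).$$
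Apply $\nu=\nu_{\{\ell=0\},\lambda}$. The map $x\mapsto wx-\lambda$ permutes the hyperplanes $\{\ell=m\}$, so $2\nu(\chi)=0$. But $\chi$ differs from $\det A_\lambda$ by a square, so $\nu(\chi)$ is odd by (6). This is a contradiction. ∎

## 4. Proof of Theorem 1

Fix $m\ge1$. Let
$$O=\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1,\dots,\epsilon_n)^{m+1},\qquad d=\dim O,\qquad J=GL_2(O)/O^\times.$$
Then $J$ is a connected affine algebraic group of dimension $3d$. Taking the Taylor polynomial $B(x+\epsilon)$ defines a homomorphism $\operatorname{jet}:GL_2(\mathcal M)\to J(\mathcal M)$. Put
$$\eta_\varphi=\operatorname{jet}(Y\circ\varphi),\qquad G=J^r,\qquad\eta=(\eta_{\varphi_1},\dots,\eta_{\varphi_r})\in G(\mathcal M).$$

We have $Y_{22}=(D+Y_{12}Y_{21})/Y_{11}$, and $D$ and $N$ lie in the differential field $\mathcal F$. So the coordinates of $\eta$ lie in the field generated over $\mathcal F$ by the $3dr$ derivatives of order at most $m$ listed in Theorem 1. It suffices to prove
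$$\operatorname{trdeg}_{\mathcal F}\mathcal F(\eta)=3dr.\tag{7}$$

Let $\Lambda_\varphi=\{\lambda:\varphi\lambda\in\Lambda\}$. Call the rational span $\mathbb Q\Lambda_\varphi$ the *class* of $\varphi$.

### 4.1 Maps of a single class

Assume that all $\varphi_j$ have the same class $Q$. Let $\Lambda'$ be any finite-index subgroup of $\bigcap_j\Lambda_{\varphi_j}$. For $\lambda\in\Lambda'$ put
$$A^j_\lambda(x)=A_{\varphi_j\lambda}(\varphi_jx),\qquad\alpha_\lambda=(\operatorname{jet}A^j_\lambda)_j\in G(k).$$
Then $\eta(x+\lambda)=\alpha_\lambda(x)\eta(x)$. Let $\Lambda'$ act on the ring $\mathcal R=k\otimes\mathbb C[G]$ by
$$(\sigma_\lambda f)(x,z)=f(x+\lambda,\alpha_\lambda(x)z).$$

**Lemma 8.** *The only $\Lambda'$-stable ideals of $\mathcal R$ are $0$ and $\mathcal R$.*

*Proof.* Otherwise choose a nonzero ideal $I$ maximal among proper stable ideals. It is radical. Its zero set $Z\subset G(\bar k)$ is nonempty, proper and defined over $k$. If $\tau_\lambda$ extends the shift by $\lambda$ to an automorphism of $\bar k$, then
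$$\tau_\lambda(Z)=\alpha_\lambda Z.\tag{8}$$

*Step 1: $Z$ is a coset.* Let $H$ be the closed subgroup of those $h\in G(\mathbb C)$ with $Zh=Z$. Right translations commute with the $\sigma_\lambda$. By maximality of $I$, any $h\in G(\mathbb C)$ with $Zh\cap Z\ne\emptyset$ lies in $H$.

By (8), the ideal in $k\otimes\mathbb C[G]$ of the closure of $Z^{-1}Z$ is stable under shifting coefficients by $\Lambda'$. The fixed field of $\Lambda'$ in $k$ is $\mathbb C$, so this closure is defined over $\mathbb C$. The constructible set $Z^{-1}Z$ therefore has a dense set of $\mathbb C$-points, and these lie in $H$.

It follows that $Z=zH(\bar k)$ for any $z\in Z$. In particular $H\ne G$. We may conjugate $H$ in $G(\mathbb C)$ by replacing $Z$ with a right translate.

*Step 2: the possibilities for $H$.* Write $z\mapsto\bar z_j$ for the map $G\to PGL_2$ that takes the $j$-th factor and sets $\epsilon=0$. We claim that, after conjugation, one of the following holds.

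* **(a)** For some $j$, the image of $H$ in the $j$-th $PGL_2$ is proper.
* **(b)** For some $i\neq j$, we have $\bar h_i=\bar h_j$ for all $h\in H$.
* **(c)** For some $j$ and some $v\ne0$, the substitution $\epsilon_l\mapsto v_l\varepsilon$ in the $j$-th factor maps $H$ onto the constant subgroup $PGL_2(\mathbb C)$ of $PGL_2(\mathbb C[\varepsilon]/(\varepsilon^2))$.

The group $PGL_2$ is simple, and its algebraic automorphisms are inner. So if (a) and (b) fail for all conjugates, Goursat's lemma shows that $H$ maps onto $PGL_2^r$.

By the Levi–Malcev theorem we may then assume that $\operatorname{Lie}H$ contains the constant subalgebra $\mathfrak{sl}_2^r$. Decomposing under this subalgebra gives
$$\operatorname{Lie}H=\bigoplus_j\mathfrak{sl}_2\otimes O_j,$$
where the $O_j$ are unital subalgebras of $O$. Some $O_j$ is proper. The linear parts of its elements then fail to span the linear forms in $\epsilon$, so they all vanish at some $v\ne0$.

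For this $v$ the identity component of $H$ maps onto the constant subgroup. That subgroup is its own normalizer in $PGL_2(\mathbb C)\ltimes\mathfrak{sl}_2$, so (c) holds.

*Step 3: excluding (a).* A proper closed subgroup of $PGL_2(\mathbb C)$ preserves a nonempty finite set $\Sigma\subset\mathbb P^1(\mathbb C)$. The set $\bar z_j\Sigma\subset\mathbb P^1(\bar k)$ is independent of $z\in Z$, hence Galois-stable. By (8), $\tau_\lambda$ carries it to its image under $A_\lambda^j$.

The finite Galois extension of $k$ generated by its points is thus stable under every $\tau_\lambda$. Its branch divisor in $V$ is $\Lambda'$-invariant. This divisor is empty, because $\Lambda'$ is Zariski dense. By purity of the branch locus and simple connectedness of $V$, the extension is trivial.

So the points lie in $\mathbb P^1(k)$, and each is invariant under a finite-index subgroup of $\Lambda'$. Composing with $\varphi_j^{-1}$ contradicts Lemma 7.

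*Step 4: excluding (b).* The element $B=\bar z_i\bar z_j^{-1}$ is independent of $z$, so it lies in $PGL_2(k)$. By (8), $B(x+\lambda)A^j_\lambda=A^i_\lambda B(x)$ in $PGL_2(k)$. Taking determinants gives
$$\nu_{P,\lambda}(\det A_\lambda^i)\equiv\nu_{P,\lambda}(\det A_\lambda^j)\pmod 2$$
for every hyperplane $P$ and every $\lambda\in\Lambda'$ not parallel to it. By (6), $\varphi_i^{-1}\mathcal H=\varphi_j^{-1}\mathcal H$. Lemma 6 gives $\widetilde W\varphi_i=\widetilde W\varphi_j$, contrary to hypothesis.

*Step 5: excluding (c).* Write the image of $z$ as $(1+\varepsilon B)\bar z_j$, with $B$ traceless. Then $B$ is independent of $z$, so $B\in\mathfrak{sl}_2(k)$. Let $\partial$ be differentiation along $v$, and write $A=A^j_\lambda$. Equation (8) gives
$$B(x+\lambda)\equiv(\partial A)A^{-1}+AB(x)A^{-1}\quad\text{modulo scalar matrices}.\tag{9}$$

Choose $\ell=\ell_\omega\circ\varphi_j$ with $\partial\ell\ne0$. Choose $\lambda\in\Lambda'$ for which $q=\ell(x+\lambda)-\ell(x)$ is a large positive integer. By (6), $\det A$ has odd order along at least $q$ level hyperplanes of $\ell$. The number of polar hyperplanes of $B(x)$ and $B(x+\lambda)$ is bounded independently of $\lambda$. So both matrices are regular along one of these level hyperplanes, say $\{\zeta=0\}$, where $\zeta-\ell$ is constant.

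Let $\mathcal O\subset k$ be the discrete valuation ring of this hyperplane. By Smith normal form, $A$ is a scalar multiple of $E_1\Delta E_2$, where $E_1,E_2\in GL_2(\mathcal O)$ and $\Delta=\operatorname{diag}(1,\zeta^t)$ with $t$ odd. Conjugating (9) by $E_1^{-1}$ shows that
$$\operatorname{diag}(0,\ t\,\partial\zeta/\zeta)+\Delta\big((\partial E_2)E_2^{-1}+E_2BE_2^{-1}\big)\Delta^{-1}$$
is, modulo scalars, a matrix over $\mathcal O$. Conjugation by $\Delta$ does not change diagonal entries. Subtracting the two diagonal entries gives $t\,\partial\zeta/\zeta\in\mathcal O$. This is false, since $t\,\partial\zeta$ is a nonzero constant. ∎

Let $\mathcal P_Q$ be the field of meromorphic functions that are periodic under some lattice with rational span $Q$.

**Lemma 9.** *The tuple $\eta$ has transcendence degree $3dr$ over $k\mathcal P_Q$.*

*Proof.* Otherwise there is a relation $\sum_{i=1}^tp_i(x)f_i(x,\eta(x))=0$, with $p_i\in\mathcal P_Q$ linearly independent over $\mathbb C$ and $0\ne f_i\in\mathcal R$. Take $t$ minimal, and choose $\Lambda'$ so that it fixes all the $p_i$.

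The first coefficients $f_1$ of all relations with these $p_i$ form a nonzero stable ideal. By Lemma 8 we may take $f_1=1$. Shifting the relation and subtracting, minimality gives $\sigma_\lambda f_i=f_i$ for all $i$ and all $\lambda\in\Lambda'$.

By Lemma 8 again, $f_i-c$ is zero or a unit for every $c\in\mathbb C$. A nonconstant regular function on the irreducible variety $G(\bar k)$ omits only finitely many values. Hence $f_i\in k$, and invariance gives $f_i\in\mathbb C$. This contradicts the independence of the $p_i$. ∎

### 4.2 Arbitrary maps and the full coefficient field

Fix a class $Q$. Let $K$ be a subfield of $\mathcal M$ that contains $k$ and is stable under all translations. Call $K$ *$Q$-free* if
$$\operatorname{trdeg}_KK(\eta_{\varphi_1},\dots,\eta_{\varphi_r})=3dr$$
for every $r$ and all $\varphi_1,\dots,\varphi_r$ of class $Q$ in distinct cosets. By Lemma 9, the field $k\mathcal P_Q$ is $Q$-free.

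**Lemma 10.** *Let $K$ be $Q$-free and let $h\in\mathcal M$. Suppose that for some vector $v\notin Q$ the functions $h(x+lv)$, $l\in\mathbb Z$, generate a field of finite transcendence degree over $k$. Then the field generated by $K$ and all translates of $h$ is $Q$-free.*

*Proof.* If not, some tuple $\eta$ as above has transcendence degree at most $3dr-1$ over $K(h_1,\dots,h_q)$, where the $h_i$ are translates of $h$. Let $K'$ be generated over $K$ by all the $h_i(x+lv)$. It has finite transcendence degree $t$ over $K$, and it is stable under the shifts by $\pm v$. So each tuple $\eta(x+lv)$ has transcendence degree at most $3dr-1$ over $K'$.

For given $i,j$, the map $x\mapsto\varphi_i(x+lv)$ lies in $\widetilde W\varphi_j$ for at most one integer $l$. Indeed, two such integers would put a nonzero multiple of $v$ in $\Lambda_{\varphi_i}$.

Choose integers $l_0,\dots,l_t$ far apart. Then the $r(t+1)$ maps $x\mapsto\varphi_j(x+l_iv)$ have class $Q$ and lie in distinct cosets. Computing the transcendence degree of their jets over $K$ in two ways gives
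$$3dr(t+1)\le t+(t+1)(3dr-1)=3dr(t+1)-1,$$
a contradiction. ∎

Lemma 10 applies to each of the following functions $h$.

* A function of at most $n-1$ affine forms. It is invariant under a complex line of translations, and $Q$ is countable.
* A function periodic under a lattice whose rational span is not $Q$. That lattice contains a vector outside $Q$.
* A coordinate of $\eta_\psi$, where $\psi$ has class different from $Q$. For $v\in\Lambda_\psi\setminus Q$, all the $h(x+lv)$ lie in $k(\eta_\psi)$.

Any algebraic relation involves only finitely many generators. Starting from $k\mathcal P_Q$ and applying Lemma 10 repeatedly, we conclude that the field generated by $\mathcal F$ and all $\eta_\psi$ of classes other than $Q$ is $Q$-free.

Now group arbitrary $\varphi_1,\dots,\varphi_r$ by class and add the transcendence degrees. This proves (7), and with it Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

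Let $\mathbf r_\lambda$ be the first row of $A_\lambda$. For each coset $i\in W_0\backslash W$ choose $w\in i$, and let $\mathbf c_i$ be the first column of $C_w$. By (P1) and (4),
$$F_i(x+\lambda)\in\mathcal F^\times\cdot\mathbf r_\lambda\,Y(x)\,\mathbf c_i.\tag{10}$$
This expression arises in two steps. First $F_i(x+\lambda)$ is written in terms of $F(x+\lambda)$ and $F'(x+\lambda)$ by a three-term relation. Then the contiguous relations are applied.

### 5.1 Proof of Theorem 2

We have $D\in\mathcal F^\times$ by (P3). The map in Theorem 2 is surjective by (10).

Take $r$ of the tensor factors, adjoin formal derivatives of order at most $m$, and impose the derivatives up to that order of the quadratic relations. The result is the coordinate ring of a variety isomorphic over $\mathcal F$ to $SL_2(O)^r$. It is therefore a domain of dimension $3dr$.

By Theorem 1, its image in $\mathcal M$ has transcendence degree $3dr$. So the kernel is zero. The case $m=0$ gives the isomorphism, and general $m$ gives the statement on differential relations.

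No nonzero linear form vanishes on a product of the quadrics $\det T=D\circ\varphi$. Hence the entries of all the matrices $Y\circ\varphi$ are linearly independent over $\mathcal F$. This proves uniqueness. It also proves Theorem 3(2). ∎

### 5.2 The rows and columns are distinct

**Lemma 11.** *The rows $\mathbf r_\lambda$ are pairwise non-proportional, and so are the columns $\mathbf c_i$.*

*Proof.* *Rows.* In the notation of Lemma 5, the set of $\lambda$ with $\operatorname{rk}\{0,\lambda\}=1$ is a $W$-stable subgroup of $\Lambda$. If it is nonzero, it has finite index, because $W$ acts irreducibly. On this subgroup $A_\lambda$ is lower triangular, contradicting Lemma 7. So the subgroup is zero, and translation invariance of the rank gives the claim.

*Columns.* Let $W_1$ be the group of $w\in W$ with $F\circ w\in\mathcal F^\times F$. We must show that $W_1=W_0$.

The orbits of $W_0$ on $W_0\backslash W$ have sizes $1,10,1$ in case $L$ and $1,27,27,1$ in case $M$. The second fixed coset is $W_0\iota$. The index $[W_1:W_0]$ is a sum of orbit sizes, including the first, and it divides 12 or 56 respectively.

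Index 28 is impossible, because the only index-two subgroup of $W$ contains no reflections. Also $s\notin W_1$ by Theorem 1, so $W_1\ne W$. It remains to exclude $\iota\in W_1$.

Suppose $\iota\in W_1$. Since $\iota$ commutes with $s$, it multiplies each of $U,U'$ by an element of $\mathcal F^\times$. These two functions are independent over $\mathcal F$, so $C_\iota$ is diagonal. For a hyperplane $P$ define
$$\mu(P)=\operatorname{ord}_PD-\min_q\operatorname{ord}_PY_{q1}-\min_q\operatorname{ord}_PY_{q2}.$$
This number is unchanged when the columns of $Y$ are rescaled. It is also unchanged when $Y$ is multiplied on the left by a matrix that is regular and invertible along $P$. So (4) gives $\mu(P)=\mu(\iota P)$ for all but finitely many $P$.

Let $\ell=b$ in case $L$ and $\ell=x_0+x_3$ in case $M$. Take $P=\{\ell=-m\}$ with $m$ a large integer, so that $\iota P=\{\ell=m+1\}$. We have the following three facts.

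* By (P3), $\operatorname{ord}_PD=\operatorname{ord}_{\iota P}D-1$. Indeed $\Gamma(\ell)$ occurs in $D$ with exponent 1, and a period of $p$ carries $P$ to $\iota P$.
* All entries of $Y$ are regular along $\iota P$.
* Both $U$ and $U'$ have poles along $P$. Indeed $S_1$ and $S_2$ are regular there, while the residue of $S_0$ is a nonzero gamma product times a terminating hypergeometric series. That series is not identically zero, since it equals 1 when $a=0$, respectively when $x_0+x_4=0$.

Hence $\mu(P)\ge\operatorname{ord}_{\iota P}D+1>\mu(\iota P)$, a contradiction. ∎

### 5.3 Proof of Theorem 3

By (10) and Theorem 2, linear dependence of the functions $F_i(x+\lambda)$ is the same as linear dependence of the tensors $\mathbf r_\lambda\otimes\mathbf c_i\in\mathcal F^4$. By Lemma 11, distinct labels give distinct points of the quadric $\mathbb P^1\times\mathbb P^1\subset\mathbb P^3$.

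**(1).** By Theorems 1 and 2, the ratio $(F\circ\varphi)/F$ lies in a purely transcendental extension of $\mathcal F$. If it is algebraic over $\mathcal F$, it therefore lies in $\mathcal F$. Part (2), proved in §5.1, gives $\varphi\in\widetilde W$. Distinctness of the points then gives $\varphi\in W_0$. The converse is the known invariance.

**(3).** Three distinct points of the quadric are collinear exactly when they lie on one of its lines, that is, when they share a coordinate. Any five vectors in $\mathcal F^4$ are dependent.

**(4).** Four points are dependent exactly when they lie on a plane section of the quadric. Such a section is either a union of one line from each ruling or the graph of a Möbius transformation. The first alternative is the stated condition.

In the second alternative, four distinct columns $\mathbf c_i$ have the same cross-ratio as four distinct rows $\mathbf r_\lambda$. This cross-ratio therefore lies in $k$. We show that this is impossible.

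Label the coset $W_0w$ by the linear form $\xi=y_0\circ w\in\{\pm y_0,\dots,\pm y_5\}$. Let $[\xi,\xi']$ be the determinant of $L_\xi,L_{\xi'}$ in the basis $U,U'$. Relation (1) involves $L_{y_0},L_{y_1},L_{y_2}$. Its coefficients are respectively
$$\sin\pi(y_1-y_2),\qquad\sin\pi(y_2-y_0),\qquad\sin\pi(y_0-y_1),$$
multiplied by products of functions $1/\Gamma(\ell_\omega)$.

The coefficients of a relation among three vectors spanning a plane are proportional to the complementary determinants. The group $W$ is transitive on triples of labels containing no opposite pair, and any two non-opposite pairs are linked by a chain of such triples. Hence, for $\xi\ne\pm\xi'$, the quotient
$$[\xi,\xi']/\sin\pi(\xi-\xi')$$
is independent of the pair, up to factors whose zeros and poles lie on $\mathcal H$.

Number four distinct labels so that any opposite pairs are among $\{\xi_1,\xi_4\}$ and $\{\xi_2,\xi_3\}$. Up to such a factor, their cross-ratio is
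$$\frac{\sin\pi(\xi_1-\xi_2)\,\sin\pi(\xi_3-\xi_4)}{\sin\pi(\xi_1-\xi_3)\,\sin\pi(\xi_2-\xi_4)}.$$
The hyperplanes $\xi_1-\xi_2\in\mathbb Z$ are parallel neither to those of the denominator nor to those of $\mathcal H$. So the cross-ratio is nonzero and vanishes on infinitely many hyperplanes. It cannot lie in $k$. ∎
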